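\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\F}{\mathbb{F}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}
\title{On the Existence of Self-Dual MDS Codes over Fields of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle \pagestyle{plain}

\begin{abstract}
A self-dual MDS code has parameters $[n,n/2,n/2+1]$. Which lengths $n$ occur over a field of odd order $q$ is a long-standing open question. Over prime fields, all admissible lengths were known to occur only up to $o(q^{1/4})$. We prove that if $q\equiv1\pmod 4$, then every even $n\leqslant q/25$ is the length of a self-dual generalized Reed-Solomon code. For these fields, this determines the required field size up to a constant factor. For even $n$ with $8\leqslant n\leqslant q/50$ we also obtain self-dual MDS codes that are not of Reed-Solomon type. If $q\equiv 3\pmod 4$ and $q\geqslant100$, we reach every multiple of four up to $\sqrt q/2$. The proofs grow the evaluation set along a tree and use a one-sided estimate for products of distinct elements.
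\end{abstract}

\noindent\textbf{Keywords:} self-dual code, MDS code, Reed-Solomon code, restricted product, Krawtchouk polynomial.

\section{Introduction}
MDS codes have the largest possible minimum distance, and self-dual codes are basic objects in combinatorics and cryptography. Most known codes with both properties come from the following construction.

\begin{definition}
Let $S$ be a set of $n$ elements of the finite field $\F_q$, let $v=(v_a)_{a\in S}$ have entries in $\F_q^*$, and let $1\leqslant k\leqslant n$. The generalized Reed-Solomon (GRS) code with evaluation set $S$, multipliers $v$ and dimension $k$ is
\[
GRS_k(S,v)=\{(v_af(a))_{a\in S}\mid f\in\F_q[x],\ \deg f<k\}.
\]
\end{definition}
One may append the coefficient of $x^{k-1}$ as a further coordinate, which gives an \textit{extended} GRS code. We call a code \textit{non-GRS} if it is not monomially equivalent to a code of either kind.

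An $[n,k,d]$ code $C$ is \textit{maximum distance separable} (MDS) if $d=n-k+1$, as every GRS code is. Let $C^\perp$ be the dual for the form $\sum x_iy_i$. The \textit{hull} of $C$ is $C\cap C^\perp$. The code is \textit{self-orthogonal} if $C\subseteq C^\perp$ and \textit{self-dual} if $C=C^\perp$. The length of a self-dual code is even, and it is a multiple of four if $q\equiv3\pmod4$ (see \cite{ZF19}). Lengths that meet these conditions are called \textit{admissible}.

For odd $q$, we write $\eta$ for the quadratic character of $\F_q$, with $\eta(0)=0$. For $S\subseteq\F_q$ and $a\in S$ we put
\[
f_S(x)=\prod_{b\in S}(x-b),\qquad \Delta_S(a)=\prod_{b\in S\setminus\{a\}}(a-b).
\]

\subsection{Related work}
In characteristic two, the existence question was answered by Grassl and Gulliver.
\begin{theorem}\cite{GG08}
If $q$ is even, there is a self-dual MDS code over $\F_q$ of every even length $n\leqslant q$. If $q$ is odd, there is one of length $q+1$.
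\end{theorem}

The odd case is the subject of \cite{JX17} and is listed as an open problem in \cite{ZF19,LZ25}.
\begin{problem}\label{prob}
For odd $q$, which admissible $n$ are lengths of self-dual MDS codes over $\F_q$? In particular, how large must $q$ be, in terms of $n$, for such a code to exist?
\end{problem}

An $[n,k]$ MDS code with $k\geqslant2$ has $n\leqslant q+k-1$ \cite[Ch.~11]{MS77}. So $q\geqslant n/2+1$ is necessary when $n\geqslant4$. Jin and Xing gave a sufficient condition that is exponential in $n$.
\begin{theorem}\cite{JX17}
If $n$ is even, $q\equiv1\pmod4$ and $q\geqslant4^nn^2$, then a self-dual MDS code of length $n$ over $\F_q$ exists.
\end{theorem}

Much of the later work assumes that $q$ is a square and builds $S$ from cosets of subgroups and subspaces. Zhang and Feng \cite{ZF19} obtained every even $n\leqslant2\sqrt q$ in this case. The reported proportion of even lengths covered for square $q$ rose from $25\%$ \cite{FLL19} to $57\%$ \cite{WLZ22} and then to $85\%$ \cite{MFFZG25}. These results rely on the subfield $\F_{\sqrt q}$ and say nothing about prime fields.

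For general odd $q$, the best result known to us is due to Li and Zhou, who studied the problem through Paley graphs and tournaments. By Proposition~\ref{crit} below, each set counted in their theorem gives a self-dual GRS code.
\begin{theorem}\cite{LZ25}\label{LZ}
Let $n$ be admissible, with $n\to\infty$ and $n=o(q^{1/4})$. The number of $n$-subsets $S\subseteq\F_q$ with $\eta(\Delta_S(a))=1$ for all $a\in S$ is $(1+o(1))2^{1-n}\binom qn$.
\end{theorem}
For $q\equiv1\pmod4$ they also found, from a theorem of Gallai, many such sets with size somewhere in $[\alpha q/2,\alpha q]$, where $0<\alpha<1$. That argument does not control the exact size. For $q\equiv3\pmod4$, an upper bound on the number of self-dual evaluation sets appears in \cite{Par26}.

Huang and Liu \cite{HL26} studied the wider existence problem for self-orthogonal MDS codes. Self-dual MDS or near-MDS codes have also been built from twisted Reed-Solomon codes \cite{HYNL21} and from elliptic curves \cite{JK19}, on special evaluation sets.

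\subsection{Our result}
We settle the second question of Problem~\ref{prob}, up to a constant factor, for all $q\equiv1\pmod4$. The evaluation set may even be chosen inside any prescribed set that is large enough.
\begin{theorem}\label{mainthm}
Let $q\equiv1\pmod4$, let $n\geqslant2$ be even, and let $D\subseteq\F_q$ with $|D|\geqslant25n$. At least $3\cdot2^{-n}\binom{|D|}{n}$ of the $n$-subsets of $D$ are evaluation sets of self-dual GRS codes. In particular, a self-dual MDS code of length $n$ over $\F_q$ exists whenever $q\geqslant25n$.
\end{theorem}

\begin{corollary}\label{hull}
Let $q\equiv1\pmod 4$, $q\geqslant25(n+1)$ and $1\leqslant k\leqslant n/2$. For every $0\leqslant h\leqslant k$, some $[n,k]$ MDS code over $\F_q$ has a hull of dimension $h$.
\end{corollary}

The same method applies to elliptic curves.
\begin{theorem}\label{ellthm}
Let $q\equiv1\pmod4$, let $n\geqslant8$ be even, and suppose that $q\geqslant50n$. Then there is a non-GRS self-dual MDS code of length $n$ over $\F_q$.
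\end{theorem}

For the remaining odd fields we do not reach a linear bound, but we double the exponent in the range of Theorem~\ref{LZ}.
\begin{theorem}\label{threethm}
Let $q\equiv3\pmod4$, let $n$ be a positive multiple of four, and suppose that $q\geqslant\max\{25n,4n^2\}$. At least $3\cdot2^{-n}\binom qn$ of the $n$-subsets of $\F_q$ are evaluation sets of self-dual GRS codes.
\end{theorem}

Our argument bears some resemblance to the work of Cheng, Li and Zhuang \cite{CLZ13} on deep holes. They enlarge the evaluation set one point at a time and record the possibilities in a tree. They decide each step by asking whether a given element is a sum or product of distinct terms formed from differences of evaluation points. Theorems of Erd\H{o}s-Heilbronn type \cite{SH94} supply the answer, in some cases after passing to the complementary subset.

Self-duality is also a condition on products of distinct differences, but now $n$ such products must be controlled together. A theorem that supplies one representation is no longer enough. We use a signed count instead (Lemma~\ref{onesided}): a product of an even number of distinct terms can be strongly biased towards the squares, but never towards the non-squares. Passing to the complementary subset ensures that the product has many terms. Since only a lower bound is needed, Weil's estimate is not used in Theorem~\ref{mainthm}, and its limit of $\sqrt q$ does not arise.

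Counting these sets by characters is already done in \cite{LZ25}. The signed counts in our tree are Krawtchouk polynomials, and using the location of their zeros is a classical technique \cite{Tie90,Lev95}.

Section 2 collects background material, and Section 3 introduces the tree. Sections 4, 5 and 6 prove Theorems \ref{mainthm}, \ref{ellthm} and \ref{threethm}, respectively.

\section{Preliminaries}
\subsection{A criterion for self-dual GRS codes}
The following criterion is known \cite{JX17,ZF19}. Its short proof is recalled in Appendix~A.
\begin{proposition}\label{crit}
Let $q$ be odd and let $S\subseteq\F_q$ have even size $n\geqslant2$. The code $GRS_{n/2}(S,v)$ is self-dual for some $v$ if and only if $\eta(\Delta_S(a))$ is the same for all $a\in S$.
\end{proposition}

\subsection{Some results on curves over finite fields}
None of the next three theorems is needed for Theorem~\ref{mainthm}.
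\begin{theorem}\cite[Theorem 5.41]{LN97}\label{weil}
If $q$ is odd and $f\in\F_q[x]$ is monic and squarefree of degree $t\geqslant1$, then $|\sum_{u\in\F_q}\eta(f(u))|\leqslant(t-1)\sqrt q$.
\end{theorem}

\begin{theorem}\cite[Theorem 4.1]{Wat69}\label{wat}
If $\beta$ is an integer coprime to $q$ and $|\beta|\leqslant2\sqrt q$, then some elliptic curve over $\F_q$ has exactly $q+1-\beta$ rational points.
\end{theorem}

\begin{theorem}\cite{Mum70}\label{mum}
An elliptic curve embedded in $\mathbb P^{k-1}$ by a complete linear system of degree $k\geqslant4$ is the intersection of the quadrics that contain it.
\end{theorem}

We also use standard facts on an elliptic curve $E$ over $\F_q$ with $q$ odd \cite[Ch.~III]{Sil09}. The \textit{sum} of a divisor is the sum of its geometric points under the group law, counted with multiplicity. An $\F_q$-rational divisor is the divisor of a function in $\F_q(E)$ exactly when its degree is $0$ and its sum is the origin $O$. The doubling map $[2]$ is unramified of degree four. A nonzero regular differential $\omega$ has no zeros, is invariant under translations, and satisfies $[2]^*\omega=2\omega$.

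\section{Construction of the sign tree}
It is convenient to keep only the signs $\eta(a-b)$ and to forget the field.
\begin{definition}
A \textit{signed set} of type $\kappa\in\{1,-1\}$ is a finite set $V$ together with signs $\varepsilon(a,b)\in\{1,-1\}$, for distinct $a,b\in V$, such that $\varepsilon(b,a)=\kappa\,\varepsilon(a,b)$. For $a\in S\subseteq V$ put
\[
\lambda_S(a)=\prod_{b\in S\setminus\{a\}}\varepsilon(a,b).
\]
The subset $S$ is \textit{uniform} if $\lambda_S$ is constant on $S$.
\end{definition}
A subset of $\F_q$ with $\varepsilon(a,b)=\eta(a-b)$ is a signed set of type $\eta(-1)$. By Proposition~\ref{crit}, its nonempty uniform subsets of even size are exactly the evaluation sets of self-dual GRS codes that it contains.

For disjoint $T,U\subseteq V$, let
\[
R(T,U)=\prod_{a\in T}\prod_{u\in U}\varepsilon(a,u).
\]
Fix a subset $T$ of even size. The \textit{sign tree} of $T$ records the ways to enlarge $T$ one point at a time.
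\begin{itemize}
\item The nodes at depth $j$ are the sequences $(u_1,\ldots,u_j)$ of distinct elements of $V\setminus T$. The root is the empty sequence.
\item The children of a node are obtained by appending one more element.
\item The label of $(u_1,\ldots,u_j)$ is $x_{u_1}\cdots x_{u_j}=R(T,\{u_1,\ldots,u_j\})$, where $x_u=R(T,\{u\})$.
\end{itemize}
For a subset of $\F_q$ we have $x_u=\eta(f_T(u))$. The label then tells whether the restricted product $f_T(u_1)\cdots f_T(u_j)$ is a square.

Write $L=|V\setminus T|$ and $s=\sum_{u\in V\setminus T}x_u$. Let $p_j$ be the sum of the labels at depth $j$, and let $A_j(T)$ be their average. Thus
\[
A_j(T)=\frac{p_j}{L(L-1)\cdots(L-j+1)}.
\]

\begin{proposition}\label{rec}
We have $p_0=1$, $p_1=s$, and for $1\leqslant j<L$,
\[
p_{j+1}=s\,p_j-j(L-j+1)\,p_{j-1}.
\]
\end{proposition}
\begin{proof}
Expand $s\,p_j$ as the sum of $x_{u_1}\cdots x_{u_j}x_u$ over all nodes $(u_1,\ldots,u_j)$ and all $u\in V\setminus T$. The terms in which $u$ is new add up to $p_{j+1}$. If $u=u_i$, then $x_u^2=1$, and the term is the label of the node obtained by deleting $u_i$. Each node at depth $j-1$ arises in this way from $j$ positions $i$ and $L-j+1$ elements $u$. \qed
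\end{proof}

\noindent\textbf{Example 1.} Let $q=13$, so that the nonzero squares are $1,3,4,9,10,12$. Take $T=\{0,1\}$.

(1) For $V=\{0,1,2,3,4\}$, the first two levels of the tree are shown below. Each node other than the root displays its last point and its label.
\begin{center}
\begin{tikzpicture}[level distance=12mm,
 level 1/.style={sibling distance=32mm},
 level 2/.style={sibling distance=14mm},
 every node/.style={circle,draw,scale=0.8}]
\node {$+$}
 child {node {$2,-$} child {node {$3,+$}} child {node {$4,-$}}}
 child {node {$3,-$} child {node {$2,+$}} child {node {$4,-$}}}
 child {node {$4,+$} child {node {$2,-$}} child {node {$3,-$}}};
\end{tikzpicture}
\end{center}
Here $L=3$, $s=-1$ and $p_2=s^2-L=-2$.

(2) For $V=\F_{13}$, we have $x_u=1$ exactly for $u\in\{4,6,7,8,10\}$. Hence $L=11$, $s=-1$ and $A_2(T)=-1/11$. By affine invariance, every pair $T$ gives this value. Lemma~\ref{expand} below then shows that there are $\frac18(2-\frac6{11})\binom{13}4=130$ uniform sets of size four. One of them is $\{0,1,4,6\}$, on which $\Delta_S$ takes the values $2,2,2,8$. It yields the self-dual MDS code spanned by $(1,1,1,6)$ and $(0,1,4,10)$.

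\section{Proof of Theorem \ref{mainthm}}
We first express the number of uniform sets through the levels of sign trees, and then bound each level from below.

Let $V$ be a signed set of type $\kappa$ with $N$ elements. For even $t,m\geqslant0$ with $t+m\leqslant N$, let $\mu(t,m)$ be the average of $R(T,U)$ over all pairs of disjoint subsets with $|T|=t$ and $|U|=m$. Equivalently, $\mu(t,m)$ is the average of $A_m(T)$ over all $t$-subsets $T$. Since $R(U,T)=\kappa^{tm}R(T,U)=R(T,U)$, we have
\begin{equation}\label{sym}
\mu(t,m)=\mu(m,t),\qquad \mu(0,m)=1.
\end{equation}

\begin{lemma}\label{expand}
Let $n$ be even with $2\leqslant n\leqslant N$, and let $\rho_n$ be the proportion of the $n$-subsets of $V$ that are uniform. Then
\[
2^{n-1}\rho_n=\sum_{\substack{0\leqslant t\leqslant n\\ t\ \mathrm{even}}}\kappa^{t/2}\binom nt\mu(t,n-t).
\]
\end{lemma}
\begin{proof}
For an $n$-subset $S$,
\[
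\sum_{\substack{T\subseteq S\\ |T|\ \mathrm{even}}}\ \prod_{a\in T}\lambda_S(a)
=\frac12\prod_{a\in S}(1+\lambda_S(a))+\frac12\prod_{a\in S}(1-\lambda_S(a)).
\]
The right side is $2^{n-1}$ if $S$ is uniform and $0$ otherwise. Let $T\subseteq S$ have even size $t$. Each pair $\{a,b\}\subseteq T$ contributes $\varepsilon(a,b)\varepsilon(b,a)=\kappa$ to $\prod_{a\in T}\lambda_S(a)$, and $\binom t2\equiv t/2\pmod2$. Therefore
\[
\prod_{a\in T}\lambda_S(a)=\kappa^{t/2}R(T,S\setminus T).
\]
Now average over $S$. For each $t$, the $\binom Nn\binom nt$ pairs $(T,S\setminus T)$ run once through all pairs of disjoint subsets of sizes $t$ and $n-t$. \qed
\end{proof}

The next lemma is loosely analogous to the covering theorems in \cite{CLZ13}. It makes no assumption on the signs $x_u$.
\begin{lemma}\label{onesided}
Consider any sign tree, and let $m$ be even with $2\leqslant m\leqslant L/2$. Then
\[
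|A_m(T)|\leqslant\Big(\frac{3m}{L}\Big)^{m/2}
\qquad\text{or}\qquad
0\leqslant A_m(T)\leqslant\Big(\frac{s^2}{L(L-m+1)}\Big)^{m/2}.
\]
In particular, $A_m(T)\geqslant-(3m/L)^{m/2}$.
\end{lemma}
\begin{proof}
Put $b_j=j(L-j+1)$ and $b=b_{m-1}=(m-1)(L-m+2)$. As $m\leqslant L/2$, we have $b_j\leqslant b$ for $1\leqslant j\leqslant m-1$. Let $J$ be the real symmetric tridiagonal $m\times m$ matrix with zero diagonal and off-diagonal entries $\sqrt{b_1},\ldots,\sqrt{b_{m-1}}$. The leading principal minors of $sI-J$ satisfy the recurrence of Proposition~\ref{rec}, so $p_m=\det(sI-J)$.

The same recurrence shows that $\det(XI-J)$ is an even polynomial in $X$. Its roots are real, and their absolute values are at most the largest row sum of $J$, which is at most $2\sqrt b$. Hence
\begin{equation}\label{factor}
p_m=\prod_{i=1}^{m/2}(s^2-y_i),\qquad 0\leqslant y_i\leqslant4b.
\end{equation}
The trace of $J^2$ equals both $2\sum_i y_i$ and $2\sum_j b_j$. So the mean of the $y_i$ is $\bar y=\frac2m\sum_{j=1}^{m-1}b_j$. From $j(L-m+2)\leqslant b_j\leqslant b$ we get
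\begin{equation}\label{mean}
b\leqslant\bar y\leqslant2b.
\end{equation}
Also, $(L-i)(L-m+1+i)\geqslant L(L-m+1)$ for $0\leqslant i\leqslant m-1$. The number of nodes at depth $m$ therefore satisfies
\begin{equation}\label{nodes}
L(L-1)\cdots(L-m+1)\geqslant\big(L(L-m+1)\big)^{m/2}.
\end{equation}

\noindent\textbf{Case 1.} Suppose that $s^2>4b$. Every factor in (\ref{factor}) lies between $0$ and $s^2$. With (\ref{nodes}), this gives the second alternative.

\noindent\textbf{Case 2.} Suppose that $s^2\leqslant4b$. The function $g(w)=\frac2m\sum_i|w-y_i|$ is convex. By (\ref{mean}),
\[
g(0)=\bar y\leqslant2b,\qquad g(4b)=4b-\bar y\leqslant3b.
\]
Thus $g(s^2)\leqslant3b$, and the inequality of the arithmetic and geometric means gives $|p_m|\leqslant(3b)^{m/2}$. Since $m-1\leqslant L-m+1$, we have $b\leqslant m(L-m+1)$. With (\ref{nodes}), this gives the first alternative. \qed
\end{proof}

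\begin{lemma}\label{numeric}
Let $t+m=n$ with $0\leqslant t\leqslant m$ and $n\geqslant2$. Let $N\geqslant25n$ and $L=N-t$. Then $m\leqslant L/2$ and $(3m/L)^{m/2}\leqslant2^{-n}$.
\end{lemma}
\begin{proof}
We have $L\geqslant24n$, which gives the first claim. Put $\theta=m/n\in[\frac12,1]$, so that $3m/L\leqslant\theta/8$. The function $\theta\log_2(8/\theta)$ is increasing on $[\frac12,1]$ and equals $2$ at $\theta=\frac12$. Hence $\frac m2\log_2(8/\theta)\geqslant n$. \qed
\end{proof}

\begin{lemma}\label{uniform}
Let $n\geqslant2$ be even. In a signed set of type $1$ with at least $25n$ elements, $\rho_n\geqslant3\cdot2^{-n}$.
\end{lemma}
\begin{proof}
Let $t$ be even with $0<t<n$, and put $m=n-t$. We claim that $\mu(t,m)\geqslant-2^{-n}$. By (\ref{sym}) we may assume that $t\leqslant m$. Lemmas \ref{onesided} and \ref{numeric} then give $A_m(T)\geqslant-2^{-n}$ for every $t$-subset $T$, and the claim follows by averaging.

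In Lemma~\ref{expand}, the terms with $t=0$ and $t=n$ are both equal to $1$. The binomial coefficients with even $t$ add up to $2^{n-1}$. Consequently
\[
2^{n-1}\rho_n\geqslant2-2^{n-1}\cdot2^{-n}=\frac32,
\]
as required. \qed
\end{proof}

\begin{remark}
A signed set of type $1$ is a graph, whose edges are the pairs with $\varepsilon=-1$. So for even $n$, every graph on at least $25n$ vertices has an induced subgraph on exactly $n$ vertices whose degrees all have the same parity. The proportion $3\cdot2^{-n}$ is close to the best possible, since its expected value in a uniformly random graph is $4\cdot2^{-n}$.
\end{remark}

\begin{proof}(of Theorem~\ref{mainthm})
Since $q\equiv1\pmod4$, the set $D$ with $\varepsilon(a,b)=\eta(a-b)$ is a signed set of type $1$. By Lemma~\ref{uniform}, it has at least $3\cdot2^{-n}\binom{|D|}n$ uniform subsets of size $n$. By Proposition~\ref{crit}, each is the evaluation set of a self-dual GRS code. For the last assertion, take $D=\F_q$. \qed
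\end{proof}

\begin{proof}(of Corollary~\ref{hull})
For even $n$, take a self-dual GRS code of length $n$. For odd $n$, take one of length $n+1$ and shorten it at one coordinate. Either way we obtain a self-orthogonal GRS code of length $n$ and dimension $\lfloor n/2\rfloor$. It contains a GRS code of dimension $k$, which has a generator matrix $[I\mid P]$ with $PP^{\mathsf T}=-I$.

Following \cite{CMTQP18,LCC19}, multiply $k-h$ of the first $k$ columns by some $c\in\F_q^*$ with $c^2\neq1$. The code remains MDS. Its Gram matrix is now diagonal of rank $k-h$, so its hull has dimension $h$. \qed
\end{proof}

\section{Proof of Theorem \ref{ellthm}}
The MDS property will come from a restricted sumset that misses a given point. Placing the evaluation points in a subgroup of index two is the usual way to arrange this; see \cite{LWZ15}. Self-duality will be tested with residues, as in \cite{Sti88}.

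\begin{proof}
Write $n=2k$. By Theorem~\ref{wat} with $\beta=-4$, there is an elliptic curve $E$ over $\F_q$ with $q+5$ rational points. Give it an equation $y^2=g(x)$ with $g$ cubic. Since $q+5\equiv2\pmod4$, we have $E(\F_q)=H\oplus\{O,\tau\}$, where $\tau$ has order two and $|H|=(q+5)/2$ is odd.

\smallskip
\noindent\textbf{Step 1: the evaluation set.}
For distinct $Q,Q'\in H$, the point $Q-Q'$ has odd order greater than one, so $y(Q-Q')\in\F_q^*$. Put $\varepsilon(Q,Q')=\eta(y(Q-Q'))$. Negating a point negates $y$, and $\eta(-1)=1$, so $H$ is a signed set of type $1$. As $|H|\geqslant25n$, Lemma~\ref{uniform} provides a uniform subset $X\subseteq H$ of size $n$. Let
\[
S=\{2Q\mid Q\in X\},\qquad \sigma=\sum_{Q\in X}Q\in H.
\]
Doubling is injective on $H$, so $|S|=n$.

Choose a rational divisor $G$ linearly equivalent to $(\sigma+\tau)+(k-1)(O)$ whose support avoids $S$. This is possible by weak approximation. Its degree is $k$ and its sum is $\sigma+\tau$. The space $\mathcal L(G)=\{f\in\F_q(E)^*\mid\divi f+G\geqslant0\}\cup\{0\}$ has dimension $k$. For nonzero multipliers $v_P$, to be chosen in Step 3, let
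\[
C=\{(v_Pf(P))_{P\in S}\mid f\in\mathcal L(G)\}.
\]

\smallskip
\noindent\textbf{Step 2: $C$ is MDS.}
Suppose that a nonzero $f\in\mathcal L(G)$ vanishes at $k$ distinct points of $S$. The effective divisor $\divi f+G$ has degree $k$, so it consists of exactly these points. Their sum is then $\sigma+\tau\notin H$, which contradicts $S\subseteq H$. Thus $C$ is a $[2k,k,k+1]$ code.

\smallskip
\noindent\textbf{Step 3: $C$ can be made self-dual.}
The divisor $\sum_{P\in S}(P)-2G$ has degree $0$ and sum $2\sigma-2(\sigma+\tau)=O$. So it is the divisor of some $h\in\F_q(E)$. Fix a nonzero regular differential $\omega$ over $\F_q$. For $P\in S$, let $r_P\in\F_q^*$ be the residue of $\omega/h$ at its simple pole $P$. If $f_1,f_2\in\mathcal L(G)$, then $f_1f_2\,\omega/h$ has no poles outside $S$, and the residue theorem gives
\begin{equation}\label{res}
\sum_{P\in S}r_Pf_1(P)f_2(P)=0.
\end{equation}

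We claim that $\eta(r_P)$ does not depend on $P$. Consider the function
\[
\Phi(Z)=\frac{h(2Z)}{\prod_{Q\in X}y(Z-Q)}
\]
on $E$. Since $\divi y=[2]^*(O)-4(O)$, the function $y(Z-Q)$ has divisor $[2]^*(2Q)-4(Q)$. It follows that
\[
\divi\Phi=2B,\qquad\text{where}\quad B=2\sum_{Q\in X}(Q)-[2]^*G.
\]
The divisor $B$ has degree $4k-4k=0$. For any point $P$, the sum of $[2]^*(P)$ is $2P$. So the sum of $B$ is $2\sigma-2(\sigma+\tau)=O$. Hence $B$ is principal, and $\Phi=c\,\varphi^2$ for some $c\in\F_q^*$ and $\varphi\in\F_q(E)$.

Let $z_0\in\F_q(E)$ be a uniformizer at $O$, scaled so that $\omega=(1+\cdots)\,dz_0$. Write $y=c_0z_0^{-3}+\cdots$ with $c_0\in\F_q^*$. At a point $Q\in X$, use the uniformizer $z(Z)=z_0(Z-Q)$. Then $\omega=(1+\cdots)\,dz$ and $y(Z-Q)=c_0z^{-3}+\cdots$.

Because $[2]$ is unramified, the differential $[2]^*(\omega/h)=2\omega/h(2Z)$ has a simple pole at $Q$ with residue $r_{2Q}$. Therefore $h(2Z)=(2/r_{2Q})z+\cdots$, and
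\[
\Phi=\frac{2}{c_0\,r_{2Q}\prod_{Q'\in X\setminus\{Q\}}y(Q-Q')}\;z^4+\cdots.
\]
Since $\Phi=c\,\varphi^2$, this leading coefficient is $c$ times a square in $\F_q^*$. Thus
\[
\eta(r_{2Q})=\eta(2cc_0)\,\lambda_X(Q),
\]
and the claim follows because $X$ is uniform.

We can now pick $c_1\in\F_q^*$ and $v_P\in\F_q^*$ with $v_P^2=c_1r_P$ for all $P\in S$. By (\ref{res}), $C$ is self-orthogonal. Its dimension is $n/2$, so it is self-dual.

\smallskip
\noindent\textbf{Step 4: $C$ is non-GRS.}
Embed $E$ in $\mathbb P^{k-1}$ by $\mathcal L(G)$. The columns of a generator matrix of $C$ represent the $2k$ points of $S$. If $C$ were equivalent to a GRS or extended GRS code, these points would also lie on a normal rational curve $\Gamma$ of degree $k-1$.

A quadric that does not contain $\Gamma$ meets it in at most $2k-2$ points. So every quadric containing $E$ would contain $\Gamma$. Since $k\geqslant4$, Theorem~\ref{mum} would give $\Gamma\subseteq E$. This is impossible for smooth irreducible curves of genus zero and one. \qed
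\end{proof}

\section{Proof of Theorem \ref{threethm}}
Here $\kappa=-1$, so the terms of Lemma~\ref{expand} alternate in sign and we need bounds on both sides.

\begin{proof}
Take $V=\F_q$ and $\varepsilon(a,b)=\eta(a-b)$. Let $t$ and $m$ be even with $t+m=n$ and $2\leqslant t\leqslant m$. Let $T$ be a $t$-subset, so that $L=q-t$. We show that $|A_m(T)|\leqslant2^{-n}$.

If the first alternative of Lemma~\ref{onesided} holds, this follows from Lemma~\ref{numeric}. Suppose that the second holds. We have $s=\sum_{u\in\F_q}\eta(f_T(u))$ and $t\leqslant n/2$. Theorem~\ref{weil} and the bound $q\geqslant4n^2$ give
\[
16s^2\leqslant4(n-2)^2q\leqslant\Big(q-\frac{3n}2\Big)q\leqslant\Big(q-\frac n2\Big)(q-n)\leqslant L(L-m+1).
\]
Hence $|A_m(T)|\leqslant4^{-m}\leqslant2^{-n}$.

By averaging and (\ref{sym}), $|\mu(t,n-t)|\leqslant2^{-n}$ for every even $t$ with $0<t<n$. Since $4\mid n$, the terms of Lemma~\ref{expand} with $t=0$ and $t=n$ are both equal to $1$. Thus $2^{n-1}\rho_n\geqslant2-\frac12$, and Proposition~\ref{crit} completes the proof. \qed
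\end{proof}

\section{Concluding Remarks}
For $q\equiv1\pmod4$, the field size needed for a self-dual MDS code of length $n$ is now known to be linear in $n$. Our proof is a counting argument and gives no efficient construction. Two parts of Problem~\ref{prob} remain open.

The first concerns the lengths above $q/25$. We do not claim that the constant is optimal, but Proposition~\ref{crit} cannot supply every even length up to $q$. Indeed, let $S\subset\F_q$ be uniform of even size $n$, and let $T=\F_q\setminus S$. Then $\Delta_S(a)f_T(a)=-1$ for $a\in S$, so $\eta(f_T)$ is constant on $S$. Theorem~\ref{weil} gives $n\leqslant(q-n-1)\sqrt q$, that is, $n\leqslant q-\sqrt q$.

The second is a linear range for $q\equiv3\pmod4$. Lemma~\ref{uniform} is false for type $-1$: a transitive tournament has no uniform subset with more than one element. Any proof for these fields must therefore use more than the antisymmetry of $\eta(a-b)$.

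\appendix
\section{Proof of Proposition \ref{crit}}
\begin{proof}
The code $GRS_{n/2}(S,v)$ has dimension $n/2$. So it is self-dual exactly when $w_a=v_a^2$ solves the system
\[
\sum_{a\in S}w_aa^j=0,\qquad 0\leqslant j\leqslant n-2.
\]
This Vandermonde system has rank $n-1$. The vector $w_a=1/\Delta_S(a)$ solves it, because $\sum_a a^j/\Delta_S(a)$ is the coefficient of $x^{n-1}$ in the Lagrange interpolant of $x^j$ on $S$. Hence the code is self-dual if and only if there is $c\in\F_q^*$ with $v_a^2=c/\Delta_S(a)$ for all $a\in S$. Such $c$ and $v$ exist if and only if $\eta(\Delta_S(a))$ is constant on $S$. \qed
\end{proof}

\end{document}
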